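\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathrm L}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thmi}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\title[Topological rank of derived $\LL^1$ full groups]{On the topological rank of derived $\LL^1$ full groups: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Le Ma\^itre's theorem that an ergodic action of a finitely generated group has finite Rokhlin entropy exactly when its derived $\LL^1$ full group is topologically finitely generated. The proof uses neither topological models nor topological full groups. The theorem was originally stated for all aperiodic actions, and we show by an example that it is false in that generality. Our argument yields a corrected criterion which holds for every aperiodic action.
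\end{abstract}

\maketitle

\section{Introduction}

Dye \cite{Dye} attached to every measure-preserving action of a countable group $\Gamma$ on a standard probability space $(X,\mu)$ its \textbf{full group}, made of the measure-preserving transformations which keep each point in its orbit. When $\Gamma$ is finitely generated, the orbits carry a Schreier graph metric $d$, and one can ask in addition that the displacement $x\mapsto d(x,Tx)$ be integrable. This defines the \textbf{$\LL^1$ full group} $[\Gamma]_1$, a Polish group introduced by Le Ma\^itre \cite{LM18}. The closure $[\Gamma]_1'$ of its commutator subgroup is the \textbf{derived $\LL^1$ full group}. We are interested in its \textbf{topological rank}, the least size of a set generating a dense subgroup.

For ergodic $\Z$-actions, Le Ma\^itre proved that this rank is finite exactly when the entropy is \cite{LM18}. His proof goes through Matui's work on topological full groups \cite{Mat}, and he asked for one within ergodic theory. The main theorem of the sequel \cite{LM21} asserts the same equivalence, with Rokhlin entropy, for all aperiodic actions of finitely generated groups. The proof in \cite{LM21}, which is the only one we know of, takes a finite generating partition from a theorem of Seward \cite{Sew}, builds from it a Cantor model without small orbits, and applies Nekrashevych's finite generation theorem for alternating topological full groups \cite{Nek}. The density of the resulting subgroup is then deduced from the classification of the closed normal subgroups of $[\Gamma]_1'$ in \cite{LM18}.

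We prove the following without using any of these results.

\begin{thmi}\label{thm:main}
Consider an aperiodic measure-preserving action of a finitely generated group $\Gamma$ on a standard probability space, and the following conditions.
\begin{enumerate}[(i)]
\item The action has finite Rokhlin entropy.
\item The group $[\Gamma]_1'$ has finite topological rank.
\item Some finitely generated subgroup of $[\Gamma]_1$ has a finite generating partition.
\end{enumerate}
Then {\rm(ii)} and {\rm(iii)} are equivalent and imply {\rm(i)}. If the action is ergodic, all three conditions are equivalent.
\end{thmi}

The statement in \cite{LM21} also claims (i)$\Rightarrow$(ii) for non-ergodic actions. We do not prove this part, because it is false.

\begin{thmi}\label{thm:counter}
There is a free measure-preserving $\Z$-action of finite Rokhlin entropy whose derived $\LL^1$ full group has infinite topological rank.
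\end{thmi}

The error is in \cite[Section 2.4]{LM21}, where Seward's theorem is quoted without its ergodicity hypothesis. For general aperiodic actions, what the argument of \cite{LM21} establishes is that (ii) implies (i), and that (ii) holds when $\Gamma$ itself has a finite generating partition. Theorem \ref{thm:main} contains both facts, and condition (iii) restores an equivalence in that generality. As a complement, we show in Section \ref{sec:further} that the original statement does hold for all free actions of groups of exponential growth.

Here is the idea of the proof. Given a sparse set $A$, one can apply the same even permutation to each ball of radius $4$ centered in $A$. We take finitely many such transformations, and consider the sets $A$ over which the closed group they generate can perform \emph{every} even permutation. These sets form a $\sigma$-algebra because alternating groups are perfect. This $\sigma$-algebra is invariant because neighboring balls share a $3$-cycle. So once it contains a generating partition, it contains every set. This is Proposition \ref{prop:key}, which replaces both the Cantor model and Nekrashevych's theorem.

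Several ingredients are borrowed, although we prove them all. Using commutators of even permutations to intersect sets is an idea of Matui \cite{Mat} and Nekrashevych \cite[Section 3]{Nek}. Lemma \ref{lem:commutator} and its proof by induced transformations come from \cite{LM18}, which builds on Belinskaya \cite{Bel}; see also \cite[Chapter 3]{LMS}. Proposition \ref{prop:coding} is Seward's theorem. We prove it by the method of Krieger \cite{Kri} and Seward, which spreads code words along orbits, and only the bookkeeping is simplified. The implication (iii)$\Rightarrow$(i) is the cocycle argument of \cite{LM18,LM21}, with the entropy bound of Austin \cite[Lemma 2.1]{Aus}.

\tableofcontents

\section{Preliminaries}

Throughout, $\Gamma$ is a finitely generated group acting by measure-preserving transformations on a standard non-atomic probability space $(X,\mu)$. The action is \textbf{aperiodic}, meaning that almost all orbits are infinite, but it need not be free. Subsets of $X$ are Borel, and null sets are neglected except in pointwise constructions.

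\subsection{Ergodic theory}

We use three standard facts.
\begin{itemize}
\item \emph{Recurrence.} Given $Y\subseteq X$, almost every $\Gamma$-orbit which meets $Y$ does so infinitely often. Given $T\in\Aut(X,\mu)$, almost every point of $Y$ returns to $Y$ infinitely often under both $T$ and $T\inv$.
\item \emph{Rokhlin's lemma}, in a weak form. Given $T\in\Aut(X,\mu)$, there are sets of arbitrarily small measure which meet almost every infinite $T$-orbit.
\item \emph{Coloring.} A Borel graph of bounded degree has a Borel proper coloring with finitely many colors \cite[Proposition 4.6]{KST}.
\end{itemize}

\subsection{Observables and Rokhlin entropy}

An \textbf{observable} is a Borel map $\varphi$ from $X$ to a countable set $I$; we identify it with the partition into its fibers. For a countable group $\Lambda$ acting on $(X,\mu)$, we say that $\varphi$ is \textbf{$\Lambda$-generating} if the smallest $\Lambda$-invariant $\sigma$-algebra making $\varphi$ measurable contains every Borel set up to measure zero. This is equivalent to the definition by separation of points used in \cite{LM21}, see \cite[Lemma 2.1]{Sew}.

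The \textbf{entropy} of $\varphi$ is $H(\varphi)=-\sum_i p_i\ln p_i$, where $p_i=\mu(\varphi=i)$. It is subadditive, and Jensen's inequality gives, for every $\ell:I\to[0,+\infty)$,
\begin{equation}\label{eq:jensen}
H(\varphi)\leq\int_X\ell(\varphi(x))\,d\mu(x)+\ln\sum_{i\in I}e^{-\ell(i)}.
\end{equation}
The \textbf{Rokhlin entropy} of the action is the infimum of $H(\varphi)$ over all $\Gamma$-generating $\varphi$. For aperiodic actions this agrees with the definition of Alpeev and Seward \cite[Corollary 1.4]{AS}, so Theorem \ref{thm:counter} does not depend on which one is used.

\subsection{\texorpdfstring{$\LL^1$}{L1} full groups}

Fix a finite symmetric generating set $\Sigma\ni 1$ of $\Gamma$, with word length $\abs{\cdot}$, and put $d(x,y)=\min\{\abs\gamma:\gamma x=y\}$. The group $[\Gamma]_1$ consists of the $T\in\Aut(X,\mu)$ such that $Tx\in\Gamma x$ almost everywhere and
\[\norm T:=\int_Xd(x,Tx)\,d\mu(x)<+\infty.\]
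The metric $\int_X d(Tx,Ux)\,d\mu(x)$ makes it a Polish group \cite{LM18}. If $T_n\to T$ then $\mu(T_nA\bigtriangleup TA)\to0$ for every $A\subseteq X$. An element is \textbf{periodic} if almost all its orbits are finite.

Let $T\in[\Gamma]_1$ and $A\subseteq X$. The \textbf{induced transformation} $T_A$ is the identity outside $A$ and sends $x\in A$ to $T^{n(x)}x$, where $n(x)$ is the first return time to $A$. The segments $\{x,Tx,\dots,T^{n(x)-1}x\}$, $x\in A$, are disjoint, so $\norm{T_A}\leq\norm T$ by the triangle inequality. They cover almost every $T$-orbit which meets $A$, and $T_A\inv T$ permutes each of them cyclically. Hence
\begin{equation}\label{eq:induced}
T_A\inv T\text{ is periodic if $A$ meets almost every infinite $T$-orbit.}
\end{equation}
If $Y$ and $Z$ are $T$-invariant, the distance from $T_Y$ to $T_Z$ is $\int_{Y\bigtriangleup Z}d(x,Tx)\,d\mu(x)$. So $T_Y$ depends continuously on the invariant set $Y$, for the metric $\mu(Y\bigtriangleup Z)$.

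\subsection{Local permutations}\label{sec:local}

Let $S$ be a finite symmetric subset of $[\Gamma]_1$ containing the image of $\Sigma$, and let $\Lambda$ be the group it generates. For the equivalence of (i) and (ii) in the ergodic case, $S=\Sigma$ is all that is needed. After discarding a null set, $\Lambda$ acts on $X$ with the same orbits as $\Gamma$, all infinite. The sets $S^nx$ therefore increase strictly with $n$, so $\abs{S^nx}\geq n+1$. We call $S^4x$ the \textbf{ball} around $x$.

\begin{defi}
A finite partition $\mathcal P$ of $X$ is \textbf{adapted} if for all $P\in\mathcal P$ and $\gamma\in S^8$, either $\gamma$ fixes $P$ pointwise or $\gamma P\cap P=\emptyset$.
\end{defi}

To obtain one, color the graph joining $x$ to the other points of $S^8x$, then split each color according to the value of $\{\gamma\in S^8:\gamma x=x\}$. Every finite refinement of an adapted partition is adapted.

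Fix an adapted partition $\mathcal P$ and let $P\in\mathcal P$. Two elements of $S^4$ either agree on $P$ or send it to disjoint sets. So the balls around the points of $P$ are pairwise disjoint, the \textbf{levels} $\gamma P$ ($\gamma\in S^4$) are equal or disjoint, and each of these balls has exactly one point in each level. Let $\Alt_P$ be the alternating group on the set of levels. There are at least five levels, so $\Alt_P$ is perfect, and its $3$-cycles form a single conjugacy class which generates it.

\begin{defi}
For $\sigma\in\Alt_P$ and $A\subseteq P$, the \textbf{local permutation} $\sigma^A$ permutes the ball around each $x\in A$ as $\sigma$ permutes the levels, and fixes all other points.
\end{defi}

The map $\sigma^A$ is pieced together from the finitely many elements of $S^8$, so it belongs to $[\Gamma]_1$. It is induced by $\sigma^P$ on the invariant set $S^4A$, so it depends continuously on $A$. Working ball by ball, one sees that $\sigma\mapsto\sigma^A$ is a homomorphism and that for $A,B\subseteq P$,
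\begin{gather}
\sigma^{P\setminus A}=\sigma^P(\sigma^A)\inv,\qquad[\sigma^A,\tau^B]=[\sigma,\tau]^{A\cap B},\label{eq:boolean}\\
\tau^P\sigma^A(\tau^P)\inv=(\tau\sigma\tau\inv)^A.\label{eq:conj}
\end{gather}
Since $\Alt_P$ is perfect, all local permutations belong to $[\Gamma]_1'$.

\section{Density of the group generated by local permutations}

We keep $S$ and $\mathcal P$ as above, and denote by $K\leq[\Gamma]_1'$ the closed subgroup generated by all local permutations. Two lemmas show that $K$ is the whole of $[\Gamma]_1'$.

\begin{lemm}\label{lem:periodic}
Every periodic $T\in[\Gamma]_1$ belongs to $K$.
\end{lemm}

\begin{proof}
It suffices to find, in any non-null $T$-invariant set $Y$, a non-null $T$-invariant set $Z$ with $T_Z\in K$. Indeed, a maximal disjoint family $(Z_n)$ of such sets is then countable with conull union, and $T=\lim_nT_{Z_1}\cdots T_{Z_n}$.

We first work in one orbit $\Lambda x$. If two finite sets share two points $a,b$, their alternating groups generate that of their union, since together they contain all the $3$-cycles $(a\ b\ z)$. The balls around $y$ and $sy$ share at least two points when $s\in S$. Adding one ball at a time, we see that every finitely supported even permutation of $\Lambda x$ is a product of even permutations of balls.

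By recurrence, for almost every $x\in Y$ the set $Y\cap\Lambda x$ contains infinitely many $T$-orbits. Taking one on which $T$ is even, or two on which it is odd, we get a nonempty finite $F\subseteq\Lambda$ such that $Fx$ is a $T$-invariant subset of $Y$ on which $T$ is even. So, as permutations of $\Lambda x$,
\begin{equation}\label{eq:word}
T_{Fx}=\sigma_1^{\{\gamma_1x\}}\cdots\sigma_m^{\{\gamma_mx\}}
\end{equation}
for some $\gamma_i\in\Lambda$, $P_i\in\mathcal P$ and $\sigma_i\in\Alt_{P_i}$ with $\gamma_ix\in P_i$.

There are countably many choices for $F$ and $(\gamma_i,P_i,\sigma_i)_{i\leq m}$, so one of them works for all $x$ in a non-null Borel set $A$. Pick $r$ such that $S^r$ contains $F$ and every $S^4\gamma_i$. By coloring, we may shrink $A$, keeping it non-null, so that the sets $S^rx$, $x\in A$, are pairwise disjoint. Every term of \eqref{eq:word} is supported in $S^rx$. These identities therefore combine into $T_{FA}=\sigma_1^{\gamma_1A}\cdots\sigma_m^{\gamma_mA}$, and we take $Z=FA$.
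\end{proof}

\begin{lemm}\label{lem:commutator}
The closed subgroup $N$ generated by the periodic elements of $[\Gamma]_1$ contains every commutator.
\end{lemm}

\begin{proof}
Note that $N$ is normal. Let $T,U\in[\Gamma]_1$. Choose sets $A_n$ meeting almost every infinite $T$-orbit with $\mu(A_n)\to0$, and let $Y_n$ be the union of the $U$-orbits which meet $X\setminus A_n$. By \eqref{eq:induced}, $T$ and $U_{Y_n}$ are congruent modulo $N$ to $T_{A_n}$ and $U_{X\setminus A_n}$ respectively. The latter have disjoint supports, so $[T,U_{Y_n}]\in N$. Since $\mu(Y_n)\to1$, we have $U_{Y_n}\to U$, and thus $[T,U]\in N$.
\end{proof}

We now have $[\Gamma]_1'\leq N\leq K\leq[\Gamma]_1'$, which proves the following.

\begin{prop}\label{prop:dense}
Local permutations generate a dense subgroup of $[\Gamma]_1'$.\qed
\end{prop}

\section{Topological rank of derived \texorpdfstring{$\LL^1$}{L1} full groups}

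\subsection{From finite partitions to topological generators}

The next proposition is the main step. The notation is that of Section \ref{sec:local}.

\begin{prop}\label{prop:key}
If the adapted partition $\mathcal P$ is $\Lambda$-generating, then the finitely many elements
\[\sigma^{P\cap s\inv Q}\qquad(P,Q\in\mathcal P,\ s\in S,\ \sigma\in\Alt_P)\]
generate a dense subgroup of $[\Gamma]_1'$.
\end{prop}

\begin{proof}
Let $G$ be the closed subgroup they generate. It contains every $\sigma^P$, as $1\in S$. Call $A\subseteq X$ \emph{good} if $\sigma^{A\cap P}\in G$ for all $P\in\mathcal P$ and $\sigma\in\Alt_P$. The sets $s\inv Q$ are good by construction, and in particular so are the members of $\mathcal P$.

By \eqref{eq:boolean} and the perfectness of $\Alt_P$, good sets are stable under complements and finite intersections. Since $G$ is closed, they are stable under increasing countable unions. So they form a $\sigma$-algebra.

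Let us check that $sA$ is good whenever $A$ is good and $s\in S$. Cutting $A$ into finitely many good pieces, we may assume $\emptyset\neq A\subseteq P\cap s\inv Q$ for some $P,Q\in\mathcal P$. Pick $x\in A$ and $\gamma_1,\gamma_2,\gamma_3\in S^2$ such that the points $\gamma_isx$ are distinct. They lie in the ball around $x$ and in the ball around $sx$, so we have $3$-cycles
\[\sigma=(\gamma_1sP\ \ \gamma_2sP\ \ \gamma_3sP)\in\Alt_P,\qquad\tau=(\gamma_1Q\ \ \gamma_2Q\ \ \gamma_3Q)\in\Alt_Q.\]
Both $\sigma^A$ and $\tau^{sA}$ are the product of the disjoint cycles $(\gamma_1sy\ \ \gamma_2sy\ \ \gamma_3sy)$ over $y\in A$. Hence $\tau^{sA}=\sigma^A\in G$. The conjugates of $\tau$ generate $\Alt_Q$, so \eqref{eq:conj} shows that $sA$ is good.

The good sets thus form a $\Lambda$-invariant $\sigma$-algebra containing $\mathcal P$ and the null sets. So every set is good, and $G=[\Gamma]_1'$ by Proposition \ref{prop:dense}.
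\end{proof}

\subsection{From finite entropy to finite partitions}

This is the only step which uses ergodicity.

\begin{prop}[Seward \cite{Sew}]\label{prop:coding}
An ergodic action of finite Rokhlin entropy has a finite generating partition.
\end{prop}

\begin{proof}
Let $\varphi$ be a generating observable of finite entropy. Rename its values $1,2,\dots$ so that their probabilities $p_n$ are non-increasing. Then $p_n\leq1/n$, so $\int\ln\varphi\,d\mu\leq H(\varphi)$. Let $w(x)$ be the binary expansion of $\varphi(x)$ followed by an end symbol $\#$. Its length $\abs{w(x)}$ is integrable; fix an integer $b>\int\abs w\,d\mu$.

Give each point $b$ empty boxes, and enumerate $\Gamma\times\{1,\dots,b\}$ as $(\gamma_t,j_t)_{t\geq1}$. At time $t$, every point $x$ which has not yet written $\#$ inspects box $j_t$ of $\gamma_tx$. If that box is empty, $x$ writes in it the next letter of $w(x)$. No conflict arises, as $\gamma_t$ is injective. Let $D_t$ be the set of points which write at time $t$. Let $\psi_j(y)$ be the final content of box $j$ of $y$, possibly empty. We show that the finite observable $\psi=(\psi_1,\dots,\psi_b)$ is generating.

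The mean number of filled boxes per point is
\[\sum_t\mu(\gamma_tD_t)=\sum_t\mu(D_t)\leq\int\abs w\,d\mu<b.\]
By ergodicity, almost every orbit thus has a box which stays empty forever. A point of that orbit which never wrote $\#$ would inspect this box at some time and fill it. So almost every $x$ writes the whole of $w(x)$.

Let $\mathcal B$ be the invariant $\sigma$-algebra generated by $\psi$. We have $x\notin D_t$ exactly when $x$ has finished before time $t$ or finds the box full, that is, when for some $u<t$,
\[\big(x\in D_u\text{ and }\psi_{j_u}(\gamma_ux)=\#\big)\quad\text{or}\quad\big(j_u=j_t\text{ and }\gamma_tx\in\gamma_uD_u\big).\]
By induction, every $D_t$ belongs to $\mathcal B$. Since $w(x)$ is the sequence of the letters $\psi_{j_t}(\gamma_tx)$ over the times $t$ with $x\in D_t$, the observable $\varphi$ is $\mathcal B$-measurable. Hence $\psi$ is generating.
\end{proof}

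\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(ii)}]
Choose $S$ as in Section \ref{sec:local} so that it contains generators of the given subgroup. The join of the given partition with an adapted one is adapted and $\Lambda$-generating, so Proposition \ref{prop:key} applies.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
Let $\Delta$ be a finitely generated dense subgroup of $[\Gamma]_1'$, and let $\mathcal P$ be any adapted partition for $S=\Sigma$. The $\Delta$-invariant $\sigma$-algebra $\mathcal B$ generated by $\mathcal P$ and the null sets is closed under limits in measure, so it is $[\Gamma]_1'$-invariant. Given $A\subseteq P\in\mathcal P$, pick $\sigma\in\Alt_P$ which moves the level $P$. Then $A=P\setminus\sigma^A(P)\in\mathcal B$. So $\mathcal P$ is $\Delta$-generating.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)}]
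Let $\mathcal P$ be a finite generating partition for a subgroup $\langle T_1,\dots,T_k\rangle$ of $[\Gamma]_1$. Choose Borel maps $c_i:X\to\Gamma$ with $T_ix=c_i(x)x$ and $\abs{c_i(x)}=d(x,T_ix)$. For every $A\subseteq X$,
\[T_iA=\bigcup_{\gamma\in\Gamma}\gamma\big(A\cap\{c_i=\gamma\}\big),\qquad T_i\inv A=\bigcup_{\gamma\in\Gamma}\big(\gamma\inv A\cap\{c_i=\gamma\}\big).\]
So a $\Gamma$-invariant $\sigma$-algebra making $c_i$ measurable is $T_i^{\pm1}$-invariant, and the observable $(\mathcal P,c_1,\dots,c_k)$ is $\Gamma$-generating. There are at most $\abs\Sigma^n$ elements of length $n$, so \eqref{eq:jensen} with $\ell(\gamma)=\abs\gamma\ln(2\abs\Sigma)$ gives
\[H(c_i)\leq\norm{T_i}\ln(2\abs\Sigma)+\ln2<+\infty.\]
By subadditivity, $(\mathcal P,c_1,\dots,c_k)$ has finite entropy.
\end{proof}

Finally, for ergodic actions (i)$\Rightarrow$(iii) follows from Proposition \ref{prop:coding}. This completes the proof of Theorem \ref{thm:main}.

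\section{Infinite topological rank for a non-ergodic transformation}

The entropy of an integer-valued observable is at most logarithmic in its $\LL^1$ norm. Ergodic components of large entropy thus force the topological generators to move points very far, and this can destroy integrability.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $n\geq1$, let $(X_n,\mu_n)$ be the Bernoulli $\Z$-shift on $2^{n^2}$ equally likely letters. Let $\Z$ act on $X=\bigsqcup_nX_n$ with the measure $\mu=\sum_n2^{-n}\mu_n$, and take $\Sigma=\{0,\pm1\}$. This action is free. The observable which records $n$ and the letter at the origin is generating, and its entropy is $\sum_n2^{-n}(n+n^2)\ln2<+\infty$.

Suppose that $[\Z]_1'$ has finite topological rank. Section \ref{sec:proof} then provides a generating observable $(\mathcal P,c_1,\dots,c_k)$, where $\mathcal P$ is finite and the $c_i:X\to\Z$ are integrable. Let $M=\max_i\int\abs{c_i}\,d\mu$. We apply \eqref{eq:jensen} on $(X_n,\mu_n)$ with $\ell(j)=2^{-n}\abs j$. Since
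\[\int_{X_n}2^{-n}\abs{c_i}\,d\mu_n\leq M\quad\text{and}\quad\sum_{j\in\Z}e^{-2^{-n}\abs j}=1+\frac2{e^{2^{-n}}-1}\leq2^{n+2},\]
we get $H_{\mu_n}(c_i)\leq M+(n+2)\ln2$.

The restriction of our observable to the invariant set $X_n$ is still generating. By the Kolmogorov--Sinai theorem, its entropy is at least that of the shift on $X_n$, namely $n^2\ln2$. Therefore
\[n^2\ln2\leq\ln\abs{\mathcal P}+kM+k(n+2)\ln2\qquad\text{for all }n\geq1,\]
which is absurd.
\end{proof}

\section{Further remarks and questions}\label{sec:further}

The previous example relies on the slow growth of $\Z$. At the other extreme, condition (iii) lets us recover the statement of \cite{LM21} without ergodicity.

\begin{prop}\label{prop:exp}
If $\Gamma$ has exponential growth and acts freely, then the three conditions of Theorem \ref{thm:main} are equivalent.
\end{prop}

\begin{proof}
We assume (i) and prove (iii). Define $w$ as in the proof of Proposition \ref{prop:coding}. Let $\mathcal I$ be the $\sigma$-algebra of invariant sets and put $b=1+\lfloor\mathbb E(\abs w\mid\mathcal I)\rfloor$, an invariant integrable function. Run the procedure of that proof with $n$ boxes on each set $X_n=\{b=n\}$. The union $Z$ of the orbits whose boxes all get filled satisfies $\int_Zb\,d\mu\leq\int_Z\abs w\,d\mu$, so it is null. As before, the final contents form a $\Gamma$-generating observable $\psi$, where $\psi(x)$ is now a word of length $b(x)$ on four symbols. Reading these symbols as the nonzero digits in base $5$, we identify $\psi(x)$ with a positive integer less than $5^{b(x)}$.

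Fix an integer $C$ such that $\abs{\Sigma^{Cn}}\geq5^n$ for all $n$. In each $X_n$, use a coloring to select greedily a maximal Borel set of points at mutual distance greater than $2Cn$. Attach every point to a nearest selected one, in a Borel way. This cuts $X_n$ into finite tiles of diameter at most $4Cn$. Each tile contains a set of the form $\Sigma^{Cn}x$, so by freeness it has at least $5^n$ points.

List each tile as $x_1,\dots,x_m$ in a Borel way, with $\psi(x_1)\leq\dots\leq\psi(x_m)$, and let $R$ act on it as the cycle $(x_1\ \cdots\ x_m)$. Then $\norm R\leq4C\int b\,d\mu$, so $R\in[\Gamma]_1$. The integers $i+\psi(x_i)$ increase strictly, so the set $E\subseteq\{1,\dots,2m\}$ which they form determines every $\psi(x_i)$. Label $x_i$ by the truth values of the three statements $i=1$, $i\in E$ and $m+i\in E$. The labels along the $R$-orbit of $x_i$ determine $m$, $i$ and $E$, and hence $\psi(x_i)$. So the label is a finite generating observable for the group generated by $\Gamma$ and $R$.
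\end{proof}

For non-free actions, different orbits may grow at different rates, and the following remains to be understood.

\begin{ques}
Can condition (iii) be expressed, for all aperiodic actions, in terms of the Rokhlin entropies of the ergodic components and the growth of their orbits?
\end{ques}

\end{document}
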